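\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ein}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The Daugavet property in r.i.\ spaces: a short proof]
{The Daugavet property in rearrangement invariant spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Daugavet property; rearrangement invariant space; fundamental
function; numerical index; lush space}
\subjclass[2020]{Primary 46B04. Secondary 46E30.}

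\begin{abstract}
We give a short elementary proof of the theorem of Kadets, Mart\'{\i}n,
Mer\'{\i} and Werner that $L_1[0,1]$ is the only separable real
rearrangement invariant (r.i.)\ space on $[0,1]$ with the Daugavet
property. The proof needs neither separability nor real scalars, and shows
that $L_1[0,1]$ and $L_\infty[0,1]$ are the only r.i.\ spaces on $[0,1]$
with this property. A variant of it gives the same conclusion for the
alternative Daugavet property, and hence for lushness and numerical
index~1. We also give a direct proof of the corresponding result for
sequence spaces.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space has the Daugavet property when all its rank-one operators
$T$ satisfy $\|\Id+T\|=1+\|T\|$. In the scale $L_p[0,1]$ this happens only
at the two endpoints, and one may ask whether the much larger class of
rearrangement invariant (r.i.)\ spaces contains further examples. Kadets,
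Mart\'{\i}n, Mer\'{\i} and Werner \cite[Theorem~4.8 and
Corollary~4.9]{KMMW} proved that a separable real r.i.\ space on $[0,1]$
with the Daugavet property is $L_1[0,1]$ with its usual norm. (Acosta,
Kami\'nska and Masty{\l}o \cite{AKM12} had obtained this up to equivalence
of norms, assuming the Fatou property.) Later it was shown in
\cite[Theorem~3.6]{AKM15} that $L_1$ and $L_\infty$ are the only real
examples with a Fatou norm. The complex case was left open in
\cite[Remark~4.11]{KMMW}. Huang, Nessipbayev, Sukochev and Xu \cite{HNSX}
have recently treated it up to equivalence of norms, under additional
hypotheses. They state the general isometric result as their
Conjecture~1.1, for which they refer to \cite[Section~4.4]{KMRW}.

Our aim is a simpler proof of the theorem of \cite{KMMW}; see
Theorem~\ref{thm-main} and Corollary~\ref{cor-main}. The proof also
establishes the conjecture just mentioned. From \cite{KMMW} we keep the
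starting point, which is to test the Daugavet property on the constant
function and the integral, and the goal, which is to determine the
fundamental function $\phi$ near zero. The argument in between is
different. In \cite{KMMW} it involves a partition into four sets,
vector-valued integrals of shifts, a comparison of convergence in $L_1$
and in the given norm, and a succession of limits. Here we replace the
constant~$1$ by a small constant $\delta$ and cut $[0,1]$ at a single
level. Two pointwise inequalities show that $\phi(t)$ is close to~$1$ when
$t$ is the measure of one piece, and that $t/\phi(t)$ is close to~$1$ when
$t$ is the measure of the other. This is possible only if one of the
pieces is small, and the two cases give $L_\infty$ and $L_1$.

The other classification theorems of \cite{KMMW} have short proofs as
well. Theorem~\ref{thm-ADP} shows that $L_1$ and $L_\infty$ are the only
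r.i.\ spaces on $[0,1]$ with the alternative Daugavet property. This
contains the description of separable lush spaces in
\cite[Theorem~4.2]{KMMW}. Theorem~\ref{thm-seq} recovers the result on
sequence spaces \cite[Corollary~3.6 and Theorem~3.7]{KMMW}. We use neither
the structure theory of lush spaces nor slicely countably determined sets.
The results of \cite{KMMW} on general 1-unconditional bases and on the
almost Daugavet property are not considered here.

The definitions are collected in Section~\ref{sec2}. Section~\ref{sec3} is
devoted to function spaces, the main proof being in
Subsection~\ref{subsec-DP}, and Section~\ref{sec4} to sequence spaces.

Throughout, scalars are real or complex and $\T$ is the set of those of
modulus one. The closed unit ball and the unit sphere of $X$ are $B_X$ and
$S_X$, and $x^*\otimes x$ is the operator $h\mapsto x^*(h)x$. Lebesgue
measure is denoted by $\mu$, and $\ein=\ein_{[0,1]}$. An equality between
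Banach spaces always includes the equality of their norms.

\section{Basic definitions}\label{sec2}

Let $\Omega$ be $[0,1]$ with Lebesgue measure or $\N$ with counting
measure. By an \emph{r.i.\ space} on $\Omega$ we mean a Banach space $X$
of (classes of) measurable functions with the following properties.
\begin{itemize}
\item[(1)] $X$ is solid: a measurable $g$ dominated in modulus by some
$h\in X$ lies in $X$, and $\|g\|\leq\|h\|$.
\item[(2)] Composition with any measure-preserving bijection of $\Omega$
is an isometry of~$X$. In particular, simple functions with the same
distribution have the same norm.
\item[(3)] The function $\ein$ (for $\Omega=[0,1]$), or the unit vector
$e_1$ (for $\Omega=\N$), belongs to $X$ and has norm one.
\end{itemize}
For $\Omega=\N$ we also require, as in \cite{KMMW,LT}, that the K\"othe
dual $X'$ be norming. Here $X'$ consists of the sequences $g$ for which
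$h\mapsto\langle h,g\rangle=\sum_k h_kg_k$ is a bounded functional on $X$,
and it carries the norm of $X^*$. For $\Omega=[0,1]$ no such assumption is
made. Every r.i.\ space in the sense of \cite{KMMW} satisfies these
conditions.

The Daugavet property \cite{KSSW} was defined above. A space has the
\emph{alternative Daugavet property} (ADP) \cite{MO} if
\begin{equation}\label{eq-aDE}
\max_{\theta\in\T}\|\Id+\theta T\|=1+\|T\|
\end{equation}
for all rank-one operators $T$. It has \emph{numerical index~$1$} exactly
when \eqref{eq-aDE} holds for all bounded operators \cite{DMPW}. It is
\emph{lush} if, given $x,y\in S_X$ and $\eps>0$, some slice
$\{z\in B_X:\re x^*(z)>1-\eps\}$ with $x^*\in S_{X^*}$ contains $x$ and
has its absolutely convex hull at distance less than $\eps$ from $y$.
Lushness implies numerical index~1 \cite[Proposition~2.2]{BKMW}, so each
of these properties implies the ADP. It is well known that $L_1[0,1]$ and
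$L_\infty[0,1]$ have the Daugavet property, and that these two spaces,
$c_0$, $\ell_1$ and $\ell_\infty$ are lush; see \cite{KSSW,BKMW}.

We shall use the norm equalities through the following standard
observation (cf.\ \cite[Lemma~2.2]{KSSW}). If $x\in S_X$, $x^*\in S_{X^*}$
and $\|\Id+x^*\otimes x\|=2$, then for each $\eps>0$ there is $f\in B_X$
with $x^*(f)$ real and
\begin{equation}\label{eq-slice}
x^*(f)>1-\eps,\qquad \|x+f\|>2-\eps.
\end{equation}
To see this, pick $f\in B_X$ with $\|f+x^*(f)x\|>2-\eps/2$ and rotate it
so that $x^*(f)\geq0$. Then $x^*(f)>1-\eps/2$, and \eqref{eq-slice}
follows from the triangle inequality.

\section{Symmetric function spaces on $[0,1]$}\label{sec3}

\subsection{The Daugavet property in r.i.\ function spaces}
\label{subsec-DP}

Let $X$ be an r.i.\ space on $[0,1]$. For $0<t\leq1$ put
$$
\phi(t)=\|\ein_{[0,t]}\|,\qquad \psi(t)=t/\phi(t),
$$
and let $\phi(0)=\psi(0)=0$. We need two classical facts about these
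functions (cf.\ \cite[Chapter~2, Theorem~5.2]{BS} and \cite[Lemma~4.3 and
Corollary~4.6]{KMMW}). Their proofs are included to show that no
regularity of the norm is involved.

\begin{lemma}\label{lem-psi}
For every measurable set $A$ one has
$\sup_{h\in B_X}\int_A|h|\,d\mu=\psi(\mu(A))$.
\end{lemma}

\begin{proof}
Let $t=\mu(A)>0$. The value $\psi(t)$ is attained at $h=\ein_A/\phi(t)$.
Now let $h\in B_X$, and suppose that $u=\sum_{k=1}^nc_k\ein_{A_k}$
satisfies $0\leq u\leq|h|$, where the $A_k$ partition $A$ into sets of
equal measure. Permuting the $c_k$ cyclically gives $n$ elements of $B_X$
whose mean is $(t^{-1}\int u\,d\mu)\ein_A$. Hence
$\int u\,d\mu\leq\psi(t)$. The supremum of these integrals is
$\int_A|h|\,d\mu$, since the non-zero level sets of any simple function
between $0$ and $|h|\ein_A$ can be shrunk slightly so that their measures
become rational multiples of $t$.
\end{proof}

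Thus both $\phi$ and $\psi$ are non-decreasing, and $\phi(1)=\psi(1)=1$.
Moreover $\|h\|_1\leq\|h\|\leq\|h\|_\infty$, by the lemma and by solidity.

\begin{lemma}\label{lem-ends}
If $\phi(0+)=1$, then $X=L_\infty[0,1]$. If $\psi(0+)=1$, then
$X=L_1[0,1]$.
\end{lemma}

\begin{proof}
In the first case $\|h\|\geq c\,\|\ein_{\{|h|>c\}}\|=c$ whenever $h\in X$
and $0<c<\|h\|_\infty$. In the second case $\phi(t)=t$ for all $t$, so the
triangle inequality gives $\|h\|=\|h\|_1$ for simple $h$. Simple functions
are dense in $L_1$, and $X$ is complete and continuously embedded in
$L_1$. Therefore $X=L_1$.
\end{proof}

\begin{theorem}\label{thm-main}
Let $X$ be a real or complex r.i.\ space on $[0,1]$. Assume that to each
$\eps>0$ there corresponds some $f\in B_X$ with
$$
\re\int_0^1 f\,d\mu<-1+\eps\qquad\text{and}\qquad\|\ein+f\|\geq2-\eps.
$$
Then $X=L_1[0,1]$ or $X=L_\infty[0,1]$.
\end{theorem}

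If $X$ has the Daugavet property, the hypothesis is \eqref{eq-slice} for
$x=\ein$ and $x^*(h)=-\int_0^1h\,d\mu$. So the theorem has the following
consequence.

\begin{corollary}\label{cor-main}
A real or complex r.i.\ space on $[0,1]$ with the Daugavet property is
$L_1[0,1]$ or $L_\infty[0,1]$. If it is separable, it is $L_1[0,1]$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $0<\delta<1/3$, take $f$ corresponding to $\eps=\delta^2$, and put
$$
E=\{\re f>-\delta\},\qquad F=\{\re f\leq-\delta\}.
$$
On $F$ we have $|\delta+f|^2=|f|^2+2\delta\re f+\delta^2\leq|f|^2$.
Hence, on all of $[0,1]$,
$$
|1+f|\leq1-\delta+|f|+\delta\ein_E
\qquad\text{and}\qquad
-\re f\leq\delta+|f|\ein_F.
$$
Taking norms in the first inequality gives
$2-\delta^2\leq2-\delta+\delta\phi(\mu(E))$. Integrating the second and
using Lemma~\ref{lem-psi} gives $1-\delta^2\leq\delta+\psi(\mu(F))$. Thus
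\begin{equation}\label{eq-key}
\phi(\mu(E))\geq1-\delta\qquad\text{and}\qquad\psi(\mu(F))\geq1-2\delta.
\end{equation}
For $s=\max\{\mu(E),\mu(F)\}$, monotonicity yields
$$
s=\phi(s)\psi(s)\geq(1-\delta)(1-2\delta)\geq1-3\delta.
$$
So one of the sets $E$, $F$ has measure at most $3\delta$, and by
\eqref{eq-key}
$$
\max\{\phi(3\delta),\psi(3\delta)\}\geq1-2\delta.
$$
Letting $\delta\to0$ we get $\phi(0+)=1$ or $\psi(0+)=1$, and
Lemma~\ref{lem-ends} applies.
\end{proof}

\begin{remark}
For separable real spaces, Theorem~\ref{thm-main} and
Corollary~\ref{cor-main} are Theorem~4.8 and Corollary~4.9 of \cite{KMMW}.
Only one operator has been used. If $Ph=(\int_0^1h\,d\mu)\ein$, then
$\|\Id-P\|<2$ on every r.i.\ space on $[0,1]$ other than $L_1$ and
$L_\infty$.
\end{remark}

\subsection{The ADP and lushness in r.i.\ function spaces}

The ADP leaves us no control over a unimodular factor. To compensate, we
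use a test vector that takes both signs, and run the previous argument on
the part of its support where the sign is favourable. Note that
$1\leq\phi(t)/\phi(s)\leq t/s$ for $0<s\leq t\leq1$, so $\phi$ and $\psi$
are continuous on $(0,1]$.

\begin{theorem}\label{thm-ADP}
A real or complex r.i.\ space $X$ on $[0,1]$ with the ADP is $L_1[0,1]$ or
$L_\infty[0,1]$.
\end{theorem}

\begin{proof}
It suffices to show that
\begin{equation}\label{eq-dich}
\phi(a)=\phi(2a)\quad\text{or}\quad\psi(a)=\psi(2a)
\qquad\text{for each }a\in(0,1/2].
\end{equation}
Indeed, the continuous function $\phi(2a)/\phi(a)$ then takes only the
values $1$ and $2$, so it is constant. Consequently $\phi(2^{-n})=1$ for
all $n$ or $\psi(2^{-n})=1$ for all $n$, and Lemma~\ref{lem-ends} applies.

Fix $a$, and let $A=[0,2a]$ and $r=\ein_{[0,a]}-\ein_{(a,2a]}$. The vector
$x=r/\phi(2a)$ and the functional $x^*(h)=\int_Ah\,d\mu/\psi(2a)$ have
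norm one. Choose $\theta\in\T$ with $\|\Id+x^*\otimes\theta x\|=2$. On one
of the two halves of $A$, call it $B$, we have $\theta r=-\omega$ for some
$\omega\in\T$ with $\re\omega\geq0$. In particular $|1-\omega|\leq\sqrt2$.

Given $0<\delta<1$, use \eqref{eq-slice} to find $f\in B_X$ with
$x^*(f)>1-\delta^2$ and $\|f+\theta x\|>2-\delta^2$. Since
$\|\theta x-\delta\theta r\|=1-\delta\phi(2a)$, we have
\begin{equation}\label{eq-small}
\|f+\delta\theta r\|>1+\delta\phi(2a)-\delta^2.
\end{equation}
Write $f=|f|w$ with $w$ measurable and $|w|=1$, and put
$$
F=B\cap\{|f|\geq\delta\}\cap\{|w-1|\leq1/3\},\qquad t=\mu(F)\in[0,a].
$$
On $F$,
$$
|f+\delta\theta r|=\bigl|(|f|-\delta)w+\delta(w-\omega)\bigr|
\leq|f|-\delta+\delta\bigl(\tfrac13+\sqrt2\,\bigr)\leq|f|+\tfrac34\delta.
$$
Hence $|f+\delta\theta r|\leq|f|+\frac34\delta\ein_A
+\frac14\delta\ein_{A\setminus F}$ everywhere, and \eqref{eq-small} gives
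\begin{equation}\label{eq-phi}
\phi(2a-t)\geq\phi(2a)-4\delta.
\end{equation}
At each point of $B\setminus F$, either $|f|<\delta$ or
$|f|-\re f=\frac12|f||w-1|^2\geq|f|/18$. Also
$\int_A(|f|-\re f)\,d\mu\leq\delta^2$, by Lemma~\ref{lem-psi} and the
choice of $f$. Therefore
$\int_{B\setminus F}|f|\,d\mu\leq\delta+18\delta^2\leq19\delta$. The rest
of $A$ has measure $a+t$, and $\int_A|f|\,d\mu\geq\psi(2a)-\delta^2$, so
\begin{equation}\label{eq-psi}
\psi(a+t)\geq\psi(2a)-20\delta.
\end{equation}

Let $\delta\to0$ along a sequence for which $t$ converges, say to
$t_0\in[0,a]$. By \eqref{eq-phi} and \eqref{eq-psi},
$\phi(2a-t_0)=\phi(2a)$ and $\psi(a+t_0)=\psi(2a)$. For
$s=\max\{2a-t_0,a+t_0\}$ we obtain
$s=\phi(s)\psi(s)=\phi(2a)\psi(2a)=2a$. Thus $t_0=a$ or $t_0=0$, which
gives \eqref{eq-dich}.
\end{proof}

Together with the facts recalled in Section~\ref{sec2}, this yields the
next result.

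\begin{corollary}
For r.i.\ spaces on $[0,1]$, the Daugavet property, lushness, numerical
index~$1$ and the ADP are equivalent, and they hold precisely for
$L_1[0,1]$ and $L_\infty[0,1]$.
\end{corollary}

\section{Sequence spaces}\label{sec4}

On $\N$ it is enough to exchange two coordinates. The separable and the
non-separable case are treated together.

\begin{theorem}\label{thm-seq}
A real or complex r.i.\ space $X$ on $\N$ with the ADP is $c_0$, $\ell_1$
or $\ell_\infty$. In particular, these are the only r.i.\ spaces on $\N$
that are lush or have numerical index~$1$.
\end{theorem}

\begin{proof}
We first put the hypothesis into a form that is symmetric in $X$ and $X'$.
Given non-negative $x\in S_X$ and $y\in S_{X'}$ and $\eps>0$, there are
non-negative $f\in B_X$ and $g\in B_{X'}$ with
\begin{equation}\label{eq-three}
\langle f,y\rangle>1-\eps,\qquad\langle x,g\rangle>1-\eps,\qquad
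\langle f,g\rangle>1-\eps.
\end{equation}
Indeed, the ADP and \eqref{eq-slice} provide $\theta\in\T$ and $f\in B_X$
with $\langle f,y\rangle>1-\eps$ and $\|\theta x+f\|>2-\eps$. Choose
$g\in B_{X'}$ with $|\langle\theta x+f,g\rangle|>2-\eps$, and replace $f$
and $g$ by their moduli.

Let $\phi(n)$ and $\psi(n)$ be the norms of $e_1+\dots+e_n$ in $X$ and in
$X'$, respectively. Then $\phi(1)=\psi(1)=1$ and $\phi(2)\psi(2)\geq2$.

Suppose that $\phi(2)>1$. We show by induction that $\psi(n)=1$ for all
$n$. If $\psi(n)=1$, then $x=(e_2+\dots+e_{n+1})/n$ has norm one in $X$.
Apply \eqref{eq-three} to this $x$ and to $y=e_1$. The coordinates of $f$
and $g$ lie in $[0,1]$, so $f_1>1-\eps$ and $g_k>1-n\eps$ for
$2\leq k\leq n+1$. If $\tilde f\in B_X$ is obtained from $f$ by exchanging
its first two coordinates, then
$$
(f_1-f_2)(g_2-g_1)=\langle\tilde f,g\rangle-\langle f,g\rangle<\eps.
$$
Let $\eps\to0$ along a sequence for which $f_k\to a_k$ and $g_k\to b_k$
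for $k\leq n+1$. Then $\sum_{k\leq n+1}a_ke_k\in B_X$ and
$\sum_{k\leq n+1}b_ke_k\in B_{X'}$, while
$$
a_1=b_2=\dots=b_{n+1}=1,\qquad(1-a_2)(1-b_1)\leq0.
$$
Since $\phi(2)>1$, we must have $a_2<1$. So $b_1=1$, and hence
$\psi(n+1)=1$.

If instead $\phi(2)=1$, then $\psi(2)>1$, and the same argument with the
roles of $X$ and $X'$ exchanged shows that $\phi(n)=1$ for all $n$.

When $\psi\equiv1$ we have $\|h\|_1\leq\|h\|$ for all $h\in X$, and the
triangle inequality and completeness give $X=\ell_1$. When $\phi\equiv1$
the norm of $X$ is the supremum norm on finitely supported sequences, and
so on all of $X$, because $X'$ is norming. Thus $X$ is a closed subspace
of $\ell_\infty$ containing $c_0$, and we finish as in
\cite[Theorem~3.7]{KMMW}. If $X\neq c_0$, solidity provides an infinite
set $A$ with infinite complement such that $\ein_A\in X$. By symmetry
$\ein_{\N\setminus A}\in X$ as well. Hence $\ein_\N\in X$ and
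$X=\ell_\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM12}
M.~D.~Acosta, A.~Kami\'nska and M.~Masty{\l}o,
\emph{The Daugavet property and weak neighborhoods in Banach lattices},
J. Convex Anal. \textbf{19} (2012), 875--912.

\bibitem{AKM15}
M.~D.~Acosta, A.~Kami\'nska and M.~Masty{\l}o,
\emph{The Daugavet property in rearrangement invariant spaces},
Trans. Amer. Math. Soc. \textbf{367} (2015), 4061--4078.

\bibitem{BS}
C.~Bennett and R.~Sharpley,
\emph{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{BKMW}
K.~Boyko, V.~Kadets, M.~Mart\'{\i}n and D.~Werner,
\emph{Numerical index of Banach spaces and duality},
Math. Proc. Cambridge Philos. Soc. \textbf{142} (2007), 93--102.

\bibitem{DMPW}
J.~Duncan, C.~M.~McGregor, J.~D.~Pryce and A.~J.~White,
\emph{The numerical index of a normed space},
J. London Math. Soc. (2) \textbf{2} (1970), 481--488.

\bibitem{HNSX}
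J.~Huang, Y.~Nessipbayev, F.~Sukochev and R.~Xu,
\emph{The Daugavet property in symmetric operator spaces},
preprint, 2026, arXiv:2608.30491.

\bibitem{KMMW}
V.~Kadets, M.~Mart\'{\i}n, J.~Mer\'{\i} and D.~Werner,
\emph{Lushness, numerical index 1 and the Daugavet property in
rearrangement invariant spaces},
Canad. J. Math. \textbf{65} (2013), 331--348; arXiv:1103.1282.

\bibitem{KMRW}
V.~Kadets, M.~Mart\'{\i}n, A.~Rueda Zoca and D.~Werner,
\emph{Banach Spaces with the Daugavet Property},
preliminary version, 2025, \texttt{hdl.handle.net/10481/104200}.

\bibitem{KSSW}
V.~Kadets, R.~Shvidkoy, G.~Sirotkin and D.~Werner,
\emph{Banach spaces with the Daugavet property},
Trans. Amer. Math. Soc. \textbf{352} (2000), 855--873.

\bibitem{LT}
J.~Lindenstrauss and L.~Tzafriri,
\emph{Classical Banach Spaces II}, Springer, Berlin, 1979.

\bibitem{MO}
M.~Mart\'{\i}n and T.~Oikhberg,
\emph{An alternative Daugavet property},
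J. Math. Anal. Appl. \textbf{294} (2004), 158--180.

\end{thebibliography}

\end{document}
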